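\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Grid}{Grid}
\DeclareMathOperator{\name}{name}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newenvironment{proofclaim}{\noindent\emph{Proof of the claim.}}{\hfill$\diamond$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\title{Monadic Second-Order Logic on Permutation Classes\\ of Unbounded Tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jel\'inek and Opler proved that model checking of monadic second-order logic (MSO) is fixed-parameter tractable on permutation classes of bounded tree-width, and NP-hard on classes with the poly-time computable long path property. They conjectured that every class of unbounded tree-width has the long path property, which would give a dichotomy up to the computability assumption.

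We prove the dichotomy for all finitely based classes, and more generally for all MSO-definable classes: if such a class has unbounded tree-width, then a fixed MSO sentence is NP-hard on it. We also show that, unless $\mathrm{P}=\mathrm{NP}$, the long path property rules out tractability with no computability assumption.

The conjecture itself is false, even for finitely based classes. The dichotomy does not extend to all classes either. The tree-width of a class can be unbounded and yet grow arbitrarily slowly, and MSO model checking is fixed-parameter tractable when the growth is slow enough.
\end{abstract}

\section{Introduction}

By Courcelle's theorem~\cite{Courcelle}, each property definable in monadic second-order logic (MSO) is decidable in linear time on graphs of bounded tree-width. Converses due to Kreutzer and Tazari~\cite{KT} and to Ganian et al.~\cite{Ganian} require the tree-width to grow at least polylogarithmically. Some such requirement is necessary, as Makowsky and Mari\~no~\cite{MM} gave subgraph-closed classes of unbounded tree-width on which MSO is tractable.

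We study the same question for hereditary classes of permutations. A permutation is treated as a set with two linear orders, as in Albert, Bouvel and F\'eray~\cite{ABF}, and its tree-width is the one introduced by Ahal and Rabinovich~\cite{AR}. The known reason for a class to have unbounded tree-width is the \emph{long path property} (LPP). Jel\'inek, Opler and Pek\'arek~\cite{JOP} proved that it forces tree-width of order $\sqrt n$, and they left open whether every class of unbounded tree-width has it.

Jel\'inek and Opler~\cite{JO} showed that MSO model checking is fixed-parameter tractable on classes of bounded tree-width. They also found a sentence that is NP-hard on every class whose LPP is witnessed by a polynomial-time algorithm. This gave a dichotomy for classes with a single forbidden pattern. They conjectured that the LPP is equivalent to unbounded tree-width, and noted that the dichotomy would then extend to all classes, up to the computability assumption.

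\paragraph{Our results.}
In Section~\ref{sec:structure}, we show that every class of unbounded tree-width contains permutations of width $O(w)$ with arbitrarily large $w$-linked sets (Theorem~\ref{thm:thin}). This statement will take the place of the LPP. We then construct classes whose tree-width is unbounded but grows as slowly as we wish (Theorem~\ref{thm:slow}). They disprove the conjecture, and they yield a finitely based counterexample as well.

In Section~\ref{sec:mc}, we prove our main result: MSO model checking is NP-hard on every MSO-definable class of unbounded tree-width (Theorem~\ref{thm:main}). One sentence works for all finitely based classes. Unless $\mathrm{P}=\mathrm{NP}$, the same sentence is intractable on every class with the LPP, computable or not (Theorem~\ref{thm:arbitrary}). Finally, we show that definability cannot be dropped from the main result, by giving a tractable class of unbounded tree-width (Theorem~\ref{thm:tractable}).

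Several ideas come from earlier work. The slowly growing classes adapt the layered wheels of Sintiari and Trotignon~\cite{SiT}, and the bound for their small patterns resembles the bounded-branch argument of~\cite{CT,ABBT}. The bands in Section~\ref{ssec:thin} are similar in spirit to the Separator Lemma of Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT}. The nested encoding of integers in Section~\ref{ssec:definable} follows Frick and Grohe~\cite{FG}. A contrast between finitely described objects and arbitrary ones, like the one found here, was established for separation profiles of groups by Hume and Mackay~\cite{HM}.

\section{Preliminaries}

We identify a permutation with a finite set of points in the plane, ordered from left to right by $<_1$ and from bottom to top by $<_2$. Subsets of points induce its \emph{patterns}. A \emph{class} is a set of permutations closed under taking patterns, and it is \emph{proper} if it omits some permutation. The class $\Av(B)$ consists of the permutations with no pattern in $B$. It is \emph{finitely based} if $B$ can be chosen finite.

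A \emph{monotone interval} is an increasing or decreasing set of points that are consecutive in both orders. A point is \emph{thick} if it belongs to a monotone interval of four points. A \emph{ladder} is a maximal monotone interval with at least two points. Distinct ladders are disjoint.

\paragraph{Tree-width.}
The \emph{incidence graph} $G_\pi$ joins two points of $\pi$ when they are consecutive in one of the orders. We put $\tw(\pi)=\tw(G_\pi)$, and we let $\tw_\cC(n)$ be the largest tree-width of a member of $\cC$ with at most $n$ points.

We mostly use a graph $H_\pi$ with two vertices $p^1,p^2$ for each point $p$. For $i=1,2$, the vertices $p^i$ form a path in the order $<_i$, called \emph{line}~$i$. The remaining edges are the \emph{rungs} $p^1p^2$. Contracting the rungs gives $G_\pi$, so $\tw(\pi)\le\tw(H_\pi)$. When a point $p$ is used as a vertex of $H_\pi$, we mean $p^1$.

\paragraph{Linked sets.}
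For a set $X$ of vertices of a graph, let $\delta(X)$ be the number of edges leaving $X$. The \emph{cutwidth} is the least $k$ for which the vertices can be ordered so that each prefix $X$ has $\delta(X)\le k$. It is an upper bound on tree-width. A set $Z$ of vertices is \emph{$w$-linked} if
\[
\delta(X)\ge\min\bigl(|Z\cap X|,\ |Z\setminus X|,\ w\bigr)\qquad\text{for every }X.
\]
For sets of points of $\pi$, this refers to $H_\pi$. A graph of tree-width at least $4k$ has a set of $k$ vertices in which any two disjoint subsets of equal size $s$ are joined by $s$ disjoint paths~\cite{Reed,HW}. Such a set is $k$-linked.

\begin{observation}\label{obs:suppress}
Let $J$ consist of two disjoint paths and a matching between them. Let $\tau$ be the permutation whose points are the matching edges, ordered along the two paths. Then $H_\tau$ is a minor of $J$, and its cutwidth is at most that of $J$. A set of matched vertices that is $w$-linked in $J$ is $w$-linked in $H_\tau$.
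\end{observation}

Indeed, $J$ is a subdivision of $H_\tau$ with pendant paths attached, and each subset of $V(H_\tau)$ extends to a subset of $V(J)$ with the same value of $\delta$.

\begin{observation}\label{obs:cross}
Suppose that a graph contains $w$ edge-disjoint paths, and disjoint connected subgraphs $\Lambda_1,\dots,\Lambda_N$ each of which meets all the paths. Then any set $Z$ formed by one vertex from each $\Lambda_i$ is $w$-linked.
\end{observation}

To see this, suppose that $\delta(X)<\min(|Z\cap X|,|Z\setminus X|)$. At most $\delta(X)$ of the subgraphs are split by $X$, so one lies inside $X$ and another lies outside. Each path then has an edge leaving $X$, and $\delta(X)\ge w$.

\paragraph{Long path property.}
Let $\cM$ be a matrix whose cells are empty, increasing or decreasing. The class $\Grid(\cM)$ consists of the permutations that can be cut by horizontal and vertical lines into cells of the prescribed types. The \emph{cell graph} joins nonempty cells that are consecutive among the nonempty cells of a row or column. We call $\cM$ a \emph{$k$-path matrix} if it has no empty row or column and its cell graph is a path on $k$ cells, no three consecutive ones in a common row or column. Its rows and columns, viewed as vertices joined by the nonempty cells, form a path on $k+1$ vertices.

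A class $\cC$ has the LPP if for each $k$ there is a $k$-path matrix $\cM$ with $\Grid(\cM)\subseteq\cC$. In that case $\tw_\cC(n)=\Omega(\sqrt n)$, and $\Av(321)$ is an example~\cite{JOP}.

\paragraph{MSO logic.}
Sentences about permutations use the relations $<_1$ and $<_2$. A class is \emph{MSO-definable} if it is the set of permutations satisfying one MSO sentence. This includes finitely based classes, their merges~\cite{JO}, and the classes $\Grid(\cM)$. Each edge of $H_\pi$ is the rung of a point or joins a point to its successor on a line, so MSO can quantify over sets of vertices and edges of $H_\pi$. Sentences about graphs quantify only over vertices and sets of vertices.

A problem is \emph{NP-hard on $\cC$} if an NP-hard problem has a polynomial-time many-one reduction to it with all outputs in $\cC$. An algorithm \emph{on $\cC$} needs to be correct and fast only for inputs from $\cC$.

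Put $T_0(w)=w$ and $T_{j+1}(w)=2^{T_j(w)}$. The \emph{depth} of a formula is the largest number of nested blocks of like quantifiers in it. We use the effective form of the B\"uchi--Elgot--Trakhtenbrot theorem~\cite{Buchi}: for every $e$ there is $e'$ such that an MSO sentence of depth $e$ and length $\ell$ about words over $\Sigma$ can be converted to an equivalent finite automaton in time $T_{e'}(\ell+|\Sigma|)$. This is the usual construction, with products for connectives and one determinization for each block.

\section{Classes of Unbounded Tree-width}\label{sec:structure}

\subsection{Linked Sets of Thick Points}

Permutations carry no labels, so we will store information in the lengths of ladders. We first need many well-connected places where this can be done.

\begin{proposition}\label{pro:thick}
For every proper class $\cC$ there is a constant $a$ such that, for all $M\ge1$, every $\pi\in\cC$ with $\tw(\pi)\ge aM^2$ has a pattern with an $M$-linked set of $M$ thick points.
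\end{proposition}

\begin{proof}
Fix $\sigma\notin\cC$. By the theorem of Marcus and Tardos~\cite{MT}, there is an integer $\gamma\ge1$ such that a $t\times t$ zero-one matrix avoiding the permutation matrix of $\sigma$ has at most $\gamma t$ ones. Put $K=40\gamma$. Call a point of $\pi$ \emph{good} if it belongs to a monotone set of four points whose pairwise distances on both lines are less than $K$.

\begin{claim}\label{cl:good}
Every $Y\subseteq V(H_\pi)$ with $|Y|\ge K(\delta(Y)+2)$ contains a good point.
\end{claim}
\begin{proofclaim}
The set $Y$ meets the lines in at most $\delta(Y)+2$ subpaths. Cut these into pieces of at most $K$ vertices, using at most $|Y|/K+\delta(Y)+2\le2|Y|/K$ pieces. The matrix recording which pieces of line~1 are joined by a rung to which pieces of line~2 avoids $\sigma$. It therefore has at most $2\gamma|Y|/K=|Y|/20$ ones. At least $(|Y|-\delta(Y))/2>9|Y|/20$ rungs lie inside $Y$, so some two pieces are joined by ten rungs. By the Erd\H{o}s--Szekeres theorem, four of these ten points form a monotone set.
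\end{proofclaim}

Put $M'=8KM$, $R=5KM$ and $k=K(M'R+2)+M'R$. For a suitable $a$, the graph $H_\pi$ has a $k$-linked set $S$ of size $k$. Call a set of vertices \emph{light} if it is contained in a set $X$ with $\delta(X)<R$ and $|X\cap S|<R$. Single vertices are light. Since $S$ is $k$-linked, whenever $\delta(X)<R$, either $X$ or its complement is light.

Let $z_1$ be the leftmost good point. Given $z_i$, let $z_{i+1}$ be the first good point after it for which the subpath of line~1 from $z_i$ to $z_{i+1}$ is not light. If this process yields fewer than $M'$ points, then fewer than $M'$ light sets cover all good points. So the good points lie in a set $X$ with $\delta(X)\le M'R$ and $|X\cap S|\le M'R$. The complement of $X$ has at least $K(M'R+2)$ vertices, contrary to Claim~\ref{cl:good}.

We thus obtain $z_1,\dots,z_{M'}$. Choose greedily a set $Z$ of $M$ of them with pairwise distances at least $2K$ on both lines. For each $z\in Z$, fix a set $Q_z$ of four points witnessing that $z$ is good. Delete every point outside $Q_z$ that is at distance less than $K$ from $z$ on some line. This deletes at most $4KM$ points in total, and each $Q_z$ survives as a monotone interval.

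Let $J$ be $H_\pi$ without the rungs of the deleted points. By Observation~\ref{obs:suppress}, it remains to show that $Z$ is $M$-linked in $J$. Suppose that $\delta_J(X)<\min(|Z\cap X|,|Z\setminus X|)$. Both $X$ and its complement meet line~1, and each does so in at most $\delta_J(X)$ maximal subpaths. Hence each of them contains the subpath between two points of $Z$, and neither is light. It follows that $\delta_{H_\pi}(X)\ge R$. But $\delta_{H_\pi}(X)\le\delta_J(X)+4KM<5KM=R$, a contradiction.
\end{proof}

\subsection{Patterns of Small Cutwidth}\label{ssec:thin}

We now show that large $w$-linked sets occur in permutations whose width depends on $w$ alone.

\begin{theorem}\label{thm:thin}
Let $\cC$ be a class of unbounded tree-width and let $w,N\ge2$. Then some $\tau\in\cC$ has a $w$-linked set of $N$ thick points, and $H_\tau$ has cutwidth at most $6w$.
\end{theorem}

\begin{proof}
We may assume that $\cC$ is proper, as otherwise we can pass to $\Av(321)$. By Proposition~\ref{pro:thick}, for every $n$ there is $\pi_n\in\cC$ with an $n$-linked set $Z_n$ of $n$ thick points.

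\paragraph{Finding a band.}
A \emph{band} with $b$ strands and $L$ layers consists of $b$ disjoint subpaths of the lines, called \emph{strands}. Each strand is cut into $L$ nonempty segments, numbered consecutively from one of its ends. The \emph{layer} $\Lambda_i$ is the union of the segments with number $i$. A band in $\pi_n$ is \emph{regular} if $2\le b\le w$ and the following hold.
\begin{enumerate}[label=(\roman*)]
\item Each layer contains $b-1$ rungs that connect its segments, the four rungs of a monotone interval of four points, and $2w$ points of $Z_n$.
\item If $b<w$, then each rung with an end in $\Lambda_i$, where $1<i<L$, has its other end in $\Lambda_{i-1}\cup\Lambda_i\cup\Lambda_{i+1}$.
\end{enumerate}

\begin{claim}\label{cl:band}
For every $L$, infinitely many $\pi_n$ have a regular band with $L$ layers.
\end{claim}
\begin{proofclaim}
For fixed $w$ and $L$, the existence of such a band is a first-order property of $(\pi_n,Z_n)$, since we can quantify over the endpoints of the segments. By \L o\'s's theorem, it suffices to find one in a nonprincipal ultraproduct $(\Pi,Z)$ of these structures. There the lines are infinite linear orders, the segments are intervals given by their endpoints, and $Z$ is an infinite set of thick points.

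A \emph{ray} is a strictly monotone sequence $r_0,r_1,\dots$ on one line. Two rays on the same line are \emph{equivalent} if they have the same direction and each eventually passes every term of the other. We call the equivalence classes \emph{limits}. Inequivalent rays have tails with disjoint convex hulls. Indeed, if their directions agree, then one never passes some term of the other. If their directions are opposite, then they either never meet or eventually move apart.

Two limits are \emph{adjacent} if there is a sequence of rungs whose ends form a ray of the first limit on one line and a ray of the second on the other line. By Ramsey's theorem, $Z$ contains a sequence $z_0,z_1,\dots$ that is monotone in both orders. It determines two adjacent limits. If their component in the graph of limits has fewer than $w$ elements, let $E$ be this component. Otherwise, let $E$ be a connected set of exactly $w$ limits that contains both. Put $b=|E|$. Fix a spanning tree on $E$ and a witnessing sequence of rungs for each of its edges.

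For each $e\in E$ choose a ray $r^e_0,r^e_1,\dots$ of $e$, in such a way that the convex hulls of the chosen rays are disjoint. A vertex between $r^e_k$ (included) and $r^e_{k+1}$ (excluded) has \emph{height} $k$. Vertices outside the hulls have height $-1$. Along any ray of a limit in $E$, the height tends to infinity.

If $b<w$, then we have the following property:
\begin{equation}\label{eq:closed}
\parbox{0.82\linewidth}{for every $k$ there is $k'$ such that each rung with an end of height at least $k'$ has its other end of height at least $k$.}
\end{equation}
Otherwise there is a sequence of rungs whose first ends have strictly increasing heights and whose second ends have height less than $k$. After passing to a subsequence, the first ends form a ray of some $e\in E$, and the second ends form a ray too. The limit of the latter is adjacent to $e$, so it belongs to $E$. The heights of the second ends then tend to infinity, a contradiction.

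We choose $0=k_1<k_2<\dots<k_{L+1}$ in turn and let $\Lambda_i$ consist of the vertices with height in $[k_i,k_{i+1})$. Given $k_i$, every sufficiently large $k_{i+1}$ ensures~(i). The connecting rungs come from the witnessing sequences, and the points of $Z$ come from $(z_j)$. For the monotone interval we take one containing $z_j$, with $j$ large; it lies between $z_{j-3}$ and $z_{j+3}$ on both lines. If $b<w$, we also take $k_{i+1}$ large enough to serve as $k'$ in~\eqref{eq:closed} for $k=k_i$. Applying~\eqref{eq:closed} at both ends of a rung then gives~(ii).
\end{proofclaim}

Take a regular band with $L=2N-1$ layers in some $\pi_n$ with $n\ge2w$. Let $J^*$ be the graph formed by the strands and by the rungs whose ends lie in the same layer or in consecutive layers. We show that, possibly after reversing the numbering, $J^*$ has $w$ edge-disjoint paths from $\Lambda_1$ to $\Lambda_N$ within the first $N$ layers.

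If $b=w$, the strands provide them. If $b<w$, then Menger's theorem gives $2w$ edge-disjoint paths in $H_{\pi_n}$ from $\Lambda_N$ to $\Lambda_1$, since both layers contain $2w$ points of $Z_n$. By~(ii), each path stays in $J^*$ until it first reaches $\Lambda_1\cup\Lambda_L$, and we stop it there. By symmetry, we may assume that $w$ of the paths stop in $\Lambda_1$. Their parts after the last visit to $\Lambda_N$ are as required. From now on we discard all layers after $\Lambda_N$.

\paragraph{Thinning the band.}
In each layer fix $b-1$ connecting rungs and the four rungs of a monotone interval, as in~(i). Let $F$ be an inclusion-minimal set of further rungs of $J^*$ such that the strands, the fixed rungs and $F$ contain $w$ edge-disjoint paths from $\Lambda_1$ to $\Lambda_N$. Let $J$ be the graph formed by the strands, the fixed rungs and $F$.

\begin{claim}
The cutwidth of $J$ is at most $4w+3$.
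\end{claim}
\begin{proofclaim}
Every set $X$ that contains $\Lambda_1$ and avoids $\Lambda_N$ has $\delta_J(X)\ge w$. Call it \emph{tight} if equality holds. By submodularity of $\delta_J$, unions and intersections of tight sets are tight. By Menger's theorem and the minimality of $F$, each rung of $F$ leaves some tight set.

Take a maximal chain $X_1\subsetneq\dots\subsetneq X_s$ of tight sets, possibly with $s=0$. Put $X_0=\emptyset$, $X_{s+1}=V(J)$ and $D_j=X_j\setminus X_{j-1}$. No rung of $F$ has both ends in one $D_j$. Indeed, if such a rung left the tight set $Y$, then $(Y\cap X_j)\cup X_{j-1}$ would be a tight set strictly between $X_{j-1}$ and $X_j$.

Order the vertices first by the index $j$ of their set $D_j$, then by layer, then by strand, and then along the strand in the direction of the numbering. Consider a prefix $P$ with $X_{j-1}\subseteq P\subseteq X_j$. At most $2w$ edges leave $X_{j-1}$ or $X_j$, and every other edge leaving $P$ has both ends in $D_j$. Among these there is at most one edge of each strand and no rung of $F$. The fixed rungs among them all lie in a single layer, so there are at most $w+3$. Hence $\delta_J(P)\le2w+w+(w+3)$.
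\end{proofclaim}

Let $\tau$ be the pattern of $\pi_n$ formed by the points whose rungs are in $J$. Choose one point from the fixed monotone interval in each layer. These $N$ points are thick in $\tau$. The layers are connected in $J$, and each path from $\Lambda_1$ to $\Lambda_N$ in $J$ meets all of them. So the chosen points are $w$-linked in $J$ by Observation~\ref{obs:cross}. Finally, join consecutive strands on each line by an edge. This adds at most $w-2$ edges, so the cutwidth is at most $5w+1$, and Observation~\ref{obs:suppress} completes the proof.
\end{proof}

\subsection{Classes without the Long Path Property}

Theorem~\ref{thm:thin} gives no bound on the length of $\tau$. The next result shows that no bound can hold for all classes.

\begin{theorem}\label{thm:slow}
For every nondecreasing unbounded function $g\colon\mathbb N\to\mathbb N$, there is a class $\cC$ of unbounded tree-width with $\tw_\cC(n)\le\max(95,g(n))$ for all $n$.
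\end{theorem}

\begin{proof}
Let $M\ge1$ and $N\ge M+3$. Let $W_0$ be the empty word, and let $W_j$ consist of $N$ copies of $W_{j-1}$ separated by $N-1$ letters $j$. An \emph{arc} of \emph{level} $j$ is a pair $t<t'$ of positions of consecutive occurrences of $j$ in $W_M$. The permutation $\omega_{M,N}$ has a point $(t,t)$ for each position $t$ of $W_M$, and a point $(t+\frac13,t'-\frac13)$ for each arc $t<t'$.

The point of an arc $t<t'$ is adjacent in the incidence graph to $(t,t)$ and to $(t',t')$. Thus the $M$ levels give $M$ disjoint paths. The word $W_M$ has $M$ disjoint factors that each contain all letters. These give $M$ disjoint subpaths of the left-to-right path, each meeting all the paths of the levels. The unions of one path of each kind form a bramble of order $M$, so $\tw(\omega_{M,N})\ge M-1$ by~\cite{ST}.

Let $\sigma$ be a pattern of $\omega_{M,N}$, induced by a fixed set of points. Let $\Gamma$ be the graph on all positions of $W_M$ whose edges are the pairs of consecutive positions and the arcs whose points belong to $\sigma$. Delete from $H_{\omega_{M,N}}$ the rungs of the points outside $\sigma$, and map each vertex to the integer nearest to its coordinate. Every position has at most four preimages, and every edge is mapped to a vertex or an edge of $\Gamma$. By Observation~\ref{obs:suppress},
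\[
\tw(\sigma)\le4\tw(\Gamma)+3.
\]
The left-to-right order shows that $\Gamma$ has cutwidth at most $M+1$. Hence $\tw(\sigma)\le4M+7$.

\begin{claim}
If $\sigma$ has at most $N-3$ points, then $\tw(\Gamma)\le23$ and thus $\tw(\sigma)\le95$.
\end{claim}
\begin{proofclaim}
The copies of $W_0$ are the gaps before, between and after the positions. We choose one gap in every copy of $W_j$, by induction on $j$, and call it a \emph{$j$-gap}. For $j=0$ there is no choice. For $j\ge1$, the copy contains $N-2$ arcs of level $j$, and one of them is missing from $\Gamma$. We choose the $(j-1)$-gap of the copy of $W_{j-1}$ under this arc. By induction, no arc of $\Gamma$ of level at most $j$ passes over a $j$-gap.

The $j$-gaps cut the positions into intervals, called \emph{$j$-pieces}. The $0$-pieces are singletons, there are two $M$-pieces, and each $j$-piece is a union of $(j-1)$-pieces. A $j$-piece contains at most one letter larger than $j$, since any two such letters are separated by a copy of $W_j$.

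Let $I$ be a union of consecutive $(j-1)$-pieces within one $j$-piece. The edges of $\Gamma$ leaving $I$ comprise at most two pairs of consecutive positions, at most two arcs of level $j$, and at most two arcs of higher level. Thus $\delta_\Gamma(I)\le6$.

Split the positions into the two $M$-pieces, and then recursively split each $j$-piece by removing its $(j-1)$-pieces one at a time. This gives a binary tree of sets with singleton leaves, in which every set is left by at most six edges. Assign to each inner node the ends of the edges leaving either of its children. The result is a tree decomposition with bags of size at most $24$.
\end{proofclaim}

For each $M$ choose $N_M\ge M+3$ with $g(N_M-2)\ge4M+7$. Let $\cC$ consist of all patterns of the permutations $\omega_{M,N_M}$. It has unbounded tree-width. A pattern of $\omega_{M,N_M}$ with $n$ points has tree-width at most $95$ if $n\le N_M-3$, and at most $4M+7\le g(n)$ otherwise.
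\end{proof}

\begin{corollary}\label{cor:lpp}
There is a finitely based class of unbounded tree-width without the long path property.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:slow} with $g(n)=O(\log n)$. The resulting class $\cC$ does not have the LPP, since $\tw_\cC(n)=o(\sqrt n)$. So for some $k$, each $k$-path matrix $\cM$ has a permutation $\beta_\cM\in\Grid(\cM)\setminus\cC$. There are finitely many such matrices. The class avoiding all the $\beta_\cM$ contains $\cC$ and does not have the LPP.
\end{proof}

\section{MSO Model Checking}\label{sec:mc}

We compare our results with the algorithm of Jel\'inek and Opler~\cite[Theorem~4.1]{JO}. For a permutation $\pi$ with $n$ points, it decides $\pi\models\varphi$ in time $f(|\varphi|,\tw(\pi))\cdot n$, where $f$ is computable.

\subsection{Hardness for Definable Classes}\label{ssec:definable}

\begin{theorem}\label{thm:main}
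For every MSO-definable class $\cC$ of unbounded tree-width, there is an MSO sentence $\psi$ such that deciding $\pi\models\psi$ is NP-hard on $\cC$. A single sentence $\psi_0$ works for all finitely based classes of unbounded tree-width.

Consequently, unless $\mathrm P=\mathrm{NP}$, MSO model checking on an MSO-definable class is fixed-parameter tractable if and only if the class has bounded tree-width.
\end{theorem}

The proof has two parts. A $w$-linked set can store a graph with $T_c(w)$ vertices, for any fixed $c$. In a definable class, such a set can be found in time bounded by a tower of fixed height in $w$.

\begin{proposition}\label{pro:encode}
Fix $c\ge1$ and put $N_c(m)=12(c+4)m^3$. There is a translation of MSO sentences $\varphi$ about graphs to MSO sentences $\varphi^c$ about permutations, with $|\varphi^c|=O(|\varphi|)$, and a polynomial-time algorithm with the following property. Its input is a graph $G$ with $m\ge1$ vertices and a permutation $\tau$ with a set $Z$ of at least $N_c(m)$ thick points, where $Z$ is $w$-linked for some $w\ge5$ with $T_c(w)\ge m$. Its output is a pattern $\pi$ of $\tau$ such that, for all $\varphi$, we have $G\models\varphi$ if and only if $\pi\models\varphi^c$.
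\end{proposition}

\begin{proposition}\label{pro:find}
For every MSO-definable class $\cC$ of unbounded tree-width, there is $d\ge1$ and an algorithm that, given $w,N\ge2$, finds $\tau\in\cC$ with a $w$-linked set of at least $N$ thick points, in time polynomial in $T_d(w)$ and $N$. For finitely based classes, $d$ is an absolute constant $d_0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\chi$ be an MSO sentence expressing 3-colorability. Put $c=d+1$ and $\psi=\chi^c$. In particular, $\psi_0=\chi^{d_0+1}$. Given a graph with $m$ vertices, take the least $w\ge5$ with $T_c(w)\ge m$. Either $w=5$, or
\[
T_d(w)\le T_d(2^{w-1})=T_c(w-1)<m.
\]
So Proposition~\ref{pro:find} with $N=N_c(m)$ runs in time polynomial in $m$. Proposition~\ref{pro:encode} then gives $\pi\in\cC$ that satisfies $\psi$ exactly when the graph is 3-colorable. The last assertion follows by combining this with the algorithm of~\cite{JO}.
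\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:encode}]
Let $V(G)=\{0,\dots,m-1\}$. We encode $G$ by a word over the alphabet $\{\mathtt a,\mathtt s_0,\dots,\mathtt s_{c+1}\}$. Define
\[
\name_0(n)=\mathtt a^n\,\mathtt s_0,\qquad
\name_j(n)=\name_{j-1}(i_1)\cdots\name_{j-1}(i_r)\,\mathtt s_j,
\]
where $n=2^{i_1}+\dots+2^{i_r}$ with $i_1<\dots<i_r$. By induction, $\name_j(n)$ has at most $n+1$ letters, because $i+1\le2^i$. If $n<T_j(w)$, then each name of level $0$ inside $\name_j(n)$ has fewer than $w$ letters $\mathtt a$.

Concatenate the words $\name_c(u)\name_c(v)\,\mathtt s_{c+1}$ over all pairs $(u,v)$ such that $u=v$ or $uv\in E(G)$. Then replace the $k$-th letter of the alphabet by $0^k1$ throughout. The resulting binary word $\xi$ has length at most $3(c+4)m^3$.

\paragraph{Writing the word.}
A ladder of $\tau$ contains at most four points of $Z$. Otherwise, a part of it containing exactly five would give a set $X$ with $\delta(X)\le4$, $|Z\cap X|=5$ and $|Z\setminus X|\ge5$. We can therefore select $|\xi|$ ladders, each with a designated point of $Z$. Each of them has at least four points.

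Going from left to right, shorten the $i$-th selected ladder to three points if $\xi_i=0$ and to four points if $\xi_i=1$. Shorten all other ladders to two points. We always keep the first and the last point of a ladder, so the ladders of the resulting pattern $\pi$ are exactly the shortened ladders of $\tau$.

Let $D$ be the set of leftmost points of the ladders of $\pi$ that have at least three points. The set $D$, its order, and the bit stored at each of its points are first-order definable in $\pi$. Representing each letter by its last bit, we can also define the word of names.

\paragraph{Comparing cardinalities.}
Let $\mathit{bal}(A,B)$ state that $H_\pi$ has an integer flow with at most two units on each edge, whose net outflow is $1$ on $A\setminus B$, is $-1$ on $B\setminus A$, and is $0$ elsewhere. Such a flow is described by a fixed number of sets, so $\mathit{bal}$ is an MSO formula.

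\begin{claim}\label{cl:bal}
If $A,B\subseteq D$ and $|A|,|B|\le w$, then $\mathit{bal}(A,B)$ holds if and only if $|A|=|B|$.
\end{claim}
\begin{proofclaim}
The net outflows of a flow sum to zero, which proves one direction. For the other, we may assume that $A$ and $B$ are disjoint. Let $A',B'\subseteq Z$ be the designated points of the corresponding ladders of $\tau$. Since $|A'|=|B'|\le w$, every $X\subseteq V(H_\tau)$ satisfies
\[
|A'\cap X|-|B'\cap X|\le\min\bigl(|A'\cap X|,|B'\setminus X|\bigr)\le\delta(X).
\]
By the max-flow min-cut theorem, $H_\tau$ has an integer flow with at most one unit on each edge that sends one unit from each point of $A'$ and delivers one unit to each point of $B'$.

The edges not lying inside a ladder are the same in $H_\tau$ and $H_\pi$, and we keep the flow on them. Each ladder is left by at most four edges and contains at most one source or sink. Hence at most two units have to be routed inside it. The shortened ladder induces a connected graph, so they can be routed there, with the source or sink moved to its leftmost point.
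\end{proofclaim}

\paragraph{Reading the graph.}
We represent an occurrence of a name of level $j$ by its last letter $\mathtt s_j$. The occurrence starts just after the previous letter $\mathtt s_i$ with $i\ge j$, or at the start of the word if there is none. Thus its constituent names, or its letters $\mathtt a$ when $j=0$, are definable.

Let $\mathit{eq}_0(x,y)$ apply $\mathit{bal}$ to the sets of letters $\mathtt a$ in the names $x$ and $y$. Let $\mathit{eq}_j(x,y)$ state that each constituent of either name is related by $\mathit{eq}_{j-1}$ to some constituent of the other. By Claim~\ref{cl:bal} and induction, $\mathit{eq}_j(x,y)$ holds exactly when $x$ and $y$ name the same number.

The vertices of $G$ now correspond to the first occurrences of the distinct names of level $c$. Two distinct vertices are adjacent when names equal to theirs form one of the listed pairs. These definitions depend only on $c$. We obtain $\varphi^c$ by substituting them into $\varphi$ and restricting all quantifiers to the vertices.
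\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:find}]
Let $\theta$ define $\cC$. Consider a permutation $\tau$, a set $Z$ of its points, and an ordering of $V(H_\tau)$ of cutwidth at most $6w$. We encode these data by a word whose positions are the vertices in the given order.

Each edge spans a closed interval of positions, and each position lies in at most $6w+3$ of these intervals. We can therefore color the edges with $6w+3$ colors so that edges with intersecting intervals get different colors. The letter of a vertex records its line and whether it is in $Z$. For its rung and its edges to the predecessor and the successor on its line, it also records whether the edge exists, its color, and whether it leads left or right in the word. The alphabet has size $O(w^3)$.

Two positions are adjacent exactly when they are consecutive among the positions mentioning some color, and the edge of this color leads right from the first one. So the rungs and the two successor relations are definable, and $<_1$ and $<_2$ are defined as transitive closures. These formulas have length polynomial in $w$ and depth bounded by an absolute constant. Using them, we write a sentence about words stating that
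\begin{enumerate}[label=(\roman*)]
\item the relations describe two disjoint directed paths covering all positions and a perfect matching between them, that is, a graph $H_\tau$;
\item $\tau\models\theta$, and $Z$ is a set of thick points of $\tau$; and
\item for each $k\le w$ and each set $X$, if $|Z\cap X|\ge k$ and $|Z\setminus X|\ge k$, then $\delta(X)\ge k$.
\end{enumerate}
Each inequality in~(iii) needs one block of at most $2k$ existential quantifiers. Hence the sentence has length polynomial in $w$, and its depth is bounded in terms of the depth of $\theta$. It can be converted to an automaton in time $O(T_d(w))$, where $d$ depends only on the depth of $\theta$. For a finitely based class, $\theta$ can be taken to have a single block of universal quantifiers, so $d$ is an absolute constant.

By Theorem~\ref{thm:thin}, the automaton accepts a word with $|Z|\ge N$. We find such a word by breadth-first search in the product of the automaton with a counter that counts the elements of $Z$ up to $N$. Decoding it gives the required $\tau$ and $Z$.
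\end{proof}

The reduction does not depend on the sentence $\chi$. It therefore reduces all of MSO model checking on graphs to MSO model checking on $\cC$, with a linear increase in the length of the sentence. By Corollary~\ref{cor:lpp}, it applies to classes that do not have the LPP at all.

\subsection{Hardness for Arbitrary Classes}

Proposition~\ref{pro:encode} needs only very small values of $w$. For a class with the LPP, this lets us try all path matrices of the relevant size, so we need not know which of them is the right one.

\begin{theorem}\label{thm:arbitrary}
Let $\cC$ be any class on which $\pi\models\psi_0$ can be decided in polynomial time.
\begin{enumerate}[label=(\alph*)]
\item If $\cC$ has the long path property, then $\mathrm P=\mathrm{NP}$.
\item If $\tw_\cC(n)=\Omega(n^\varepsilon)$ for some $\varepsilon>0$, then $\mathrm{NP}\subseteq\mathrm{P/poly}$.
\end{enumerate}
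\end{theorem}

\begin{proof}
Put $c=d_0+1\ge2$. Let $G$ be a graph with $m$ vertices, and put $N=N_c(m)$.

For~(a), take the least $w\ge5$ with $T_c(w)\ge m$, so that $w=O(\log\log m)$. For each $(w-1)$-path matrix $\cM$, we construct a permutation $\tau_\cM\in\Grid(\cM)$. Proceeding along the path, orient the $w$ rows and columns so that a monotone sequence of the type prescribed in a cell advances in its row as it advances in its column. Divide each row and column into $N$ strips, numbered according to its orientation. For each $i\le N$ and each nonempty cell, place a point in the intersection of the $i$-th strips of its row and column, keeping all coordinates distinct. In the first cell of the path, replace each point by a monotone interval of four points of the prescribed type.

The rows and columns give $w$ disjoint paths in $H_{\tau_\cM}$, and the $i$-th strips together induce a connected subgraph meeting all of them. By Observation~\ref{obs:cross}, choosing one point from each of the $N$ monotone intervals gives a $w$-linked set of thick points.

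For each $\cM$ we now have a candidate test for 3-colorability of graphs on $V(G)$. It applies Proposition~\ref{pro:encode} to $\tau_\cM$ and runs the assumed algorithm on the result, rejecting if the polynomial time bound is exceeded. The test is correct whenever $\Grid(\cM)\subseteq\cC$, and this holds for at least one $\cM$. There are only $2^{O(w^2)}=m^{o(1)}$ matrices.

We finish by self-reducibility. For each test, start from $G$, go through its non-edges, and add each one if the test accepts the enlarged graph. Declare $G$ 3-colorable if, for some test, the final graph is complete multipartite with at most three parts. Such a declaration is always right, since the final graph contains $G$. Conversely, if $G$ is 3-colorable, a correct test produces an edge-maximal 3-colorable graph, which has this form. So 3-colorability is in P.

For~(b), we may assume by~(a) that $\cC$ is proper. By Proposition~\ref{pro:thick}, it contains a permutation of length $O(N^{2/\varepsilon})$ with an $N$-linked set of $N$ thick points. We use this permutation and this set as advice for graphs with $m$ vertices, and apply Proposition~\ref{pro:encode} with $w=N$.
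\end{proof}

If a suitable path matrix can be computed in polynomial time, then the construction in~(a) is a many-one reduction. This recovers the NP-hardness theorem of Jel\'inek and Opler~\cite[Theorem~4.3]{JO}.

\subsection{A Tractable Class of Unbounded Tree-width}

\begin{theorem}\label{thm:tractable}
There is a class of unbounded tree-width on which $\pi\models\varphi$ can be decided in time $h(|\varphi|)\cdot n+O(n\log n)$, where $n$ is the length of $\pi$ and $h$ is computable.
\end{theorem}

\begin{proof}
We may assume that the function $f$ from the algorithm of~\cite{JO} is nondecreasing in both arguments. Choose a nondecreasing unbounded function $g$ with $f(g(n),g(n))\le\log n$ for all large $n$, and let $\cC$ be given by Theorem~\ref{thm:slow}. For $\pi\in\cC$ of length $n$,
\[
f(|\varphi|,\tw(\pi))\le f(|\varphi|,|\varphi|)+f(\tw(\pi),\tw(\pi))\le f(|\varphi|,|\varphi|)+O(\log n).\qedhere
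\]
\end{proof}

Thus, unless $\mathrm P=\mathrm{NP}$, bounded tree-width is the exact limit of tractability among MSO-definable classes, but not among all classes. We do not obtain a characterization of the tractable classes in general. The classes left undecided by our results are not MSO-definable, lack the long path property, and have no polynomial lower bound on their tree-width.

\end{document}
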